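\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,latexsym}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mh}{\mathbb}
\newcommand{\mr}{\mathrm}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ts}{\textstyle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\Ell}{\mathrm{Ell}}
\newcommand{\Rb}{\overline{\mathcal R}}

\begin{document}

\begin{center}
\LARGE \textbf{A deformation theorem for finite type algebras}\\[6mm]
\normalsize Claude. Autonomous unpublished manuscript\\[10mm]
\end{center}
\textbf{Abstract.}\\
Let $A$ be an algebra of finite global dimension which is finite as a module over a commutative
Noetherian ring $R$. We show that the Euler--Poincar\'e form of $A$ vanishes at all but finitely
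many primes of $R$, and that the irreducible modules at these primes determine how many there are
at every other prime. This yields a version of Tits' deformation theorem in any dimension: if two
flat families with fibres of finite global dimension have equally many irreducible modules at all
points of the generic fibre, then the same holds in every fibre, also in mixed characteristic.

We apply this to graded Hecke algebras. We also give a counterexample to the description of the
periodic cyclic homology of a finite type algebra by its sheaf of irreducible modules.

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $R$ be a commutative Noetherian ring. By a finite type $R$-algebra we mean a unital $R$-algebra
$A$ which is finitely generated as an $R$-module. A homomorphism from $R$ to a field $F$ gives a
finite dimensional algebra $A \otimes_R F$, and we write $n_A(F)$ for the number of its irreducible
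modules. For a graded Hecke algebra over its centre, this is the number of irreducible
representations with a given central character.

These numbers jump in a complicated way, and one would like to control them by homological means.
Kazhdan, Nistor and Schneider \cite{KNS} and Baum and Nistor \cite{BaNi} related them to periodic
cyclic homology. Solleveld \cite{Sol} combined that theory with harmonic analysis to compare a
graded Hecke algebra with its specialization at parameter zero. His method requires complex
coefficients and real parameters. Behind it lies a general question: to what extent do the
irreducible modules of a finite type algebra survive a deformation?

We answer this question, as far as their number is concerned, for all algebras of finite global
dimension. We call such algebras \emph{regular}. Let us say that $A$ and $B$ \emph{match} at a
prime $\p \subset R$ if $n_A (F) = n_B (F)$ for every field $F$ containing the residue field
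$\kappa (\p)$. We call $\p$ \emph{elliptic} for a regular algebra $A$ if the Euler--Poincar\'e form
of $A$ at $\p$ is nonzero, see Definition \ref{def:ell}.

\begin{thm}\label{thm:A} (See Theorems \ref{thm:finite} and \ref{thm:match}.)\\
A regular finite type $R$-algebra has only finitely many elliptic primes. If two such algebras
match at the primes that are elliptic for at least one of them, then they match at every prime.
\end{thm}

No homomorphism or functor between the two algebras is assumed to exist, and nothing beyond the
Noetherian property is asked of $R$.

Suppose now that $R$ is an algebra over a regular Noetherian domain $S$. We call a regular finite
type $R$-algebra $A$ a \emph{regular family} over $S$ if $A$ is flat over $S$ and all the fibres
$A \otimes_S \kappa (\mf s)$ are regular. The elliptic primes of such a family lie in its generic
fibre, which leads to our main result:

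\begin{thm}\label{thm:B} (See Theorem \ref{thm:Tits}.)\\
Let $A$ and $B$ be regular families over $S$. If $n_A (F) = n_B (F)$ for all homomorphisms from $R$
to a field $F$ that are injective on $S$, then $n_A (F) = n_B (F)$ for all homomorphisms from $R$
to a field.
\end{thm}

Tits' deformation theorem \cite[Section 7.4]{GePf} concerns families of finite dimensional
semisimple algebras. The equality of the numbers of irreducible modules in that theorem corresponds
to $R = S$ and $B = S \times \cdots \times S$. In Theorem \ref{thm:B} semisimplicity is weakened to
finite global dimension, the fibres may have centres of any dimension, and the conclusion holds for
each central character separately. We also prove a version for Grothendieck groups: families of
modules that span them in the generic fibre span them in all fibres.

To illustrate this we treat the graded Hecke algebras $\mh H$ attached to a Weyl group $W$ with
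reflection representation $\mf t$.

\begin{thm}\label{thm:C} (See Theorem \ref{thm:Hecke}.)\\
Let $w$ run through representatives of the conjugacy classes of $W$. There are $\mf t$-valued
linear functions $c_w (k)$ of the parameters, defined over $\Z [1/|W|]$, with the following
property. Over every algebraically closed field in which $|W|$ is invertible, and for all
parameters $k$, there is a bijection
\[
{\ts \bigsqcup_w} \; \mf t^w / Z_W (w) \longrightarrow \mr{Irr}(\mh H)
\]
which sends $\nu \in \mf t^w$ to a module with central character $W (c_w (k) + \nu )$.
\end{thm}

This is a description of the kind conjectured by Aubert, Baum and Plymen \cite{ABP}. Over $\C$,
results of this type are known from the work of Solleveld \cite{Sol,Sol2} and of Ciubotaru and He
\cite{CiHe}. Our point is that the general theory reduces it to elementary facts about one generic
algebra. Neither tempered modules nor a geometric classification are used.

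The theorems above have limits. They give no canonical bijections and no character formulas, and
they leave open the question from \cite{Sol} about the unitriangularity of restriction to $W$.

Instead of periodic cyclic homology we use Grothendieck groups of bimodules. There is a reason for
this. According to \cite[Theorem 4.5]{Sol}, the periodic cyclic homology of a finite type algebra
is the cohomology of a sheaf built from its primitive ideal spectrum. In Proposition
\ref{prop:counter} we show that this fails in general, already for a family of rational Cherednik
algebras of rank one.

Several ideas in the proofs come from elsewhere. Virtual bimodules are the morphisms between
noncommutative motives. Regular algebras of dimension zero and Azumaya algebras were studied from
this angle by Keller \cite{Kel} and by Tabuada and Van den Bergh \cite{TaVB}. Our induction on
supports is modelled on the decomposition of the diagonal of Bloch and Srinivas \cite{BlSr}. The
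Euler--Poincar\'e form plays the part of the intersection forms in \cite{CaMi} and \cite{JMW}.

The paper is organized as follows. In Section 1 we set up virtual bimodules and their fibres.
Section 2 shows that there are finitely many elliptic primes, and locates them in a family.
Theorems \ref{thm:A} and \ref{thm:B} are proved in Section 3, and Theorem \ref{thm:C} in Section 4.
The counterexample occupies Section 5.

\section{Virtual bimodules}

In Sections 1--3 all algebras are of finite type over $R$, or over a localization of $R$. Bimodules
are finitely generated, and $R$ acts centrally on them. We fix a coefficient ring $\Lambda$, which
is either $\Q$ or $\Z_{(\ell)}$ for a prime number $\ell$. Notice that localizations of regular
algebras at primes of $R$ are regular.

For a closed subset $Z \subset \mr{Spec}(R)$, let $G_Z (A,B)$ be the Grothendieck group of
$B$-$A$-bimodules with support in $Z$, tensored with $\Lambda$. We omit $Z$ when
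$Z = \mr{Spec}(R)$, and we think of elements of $G(A,B)$ as morphisms from $A$ to $B$. For regular
$B$ we define a composition
\begin{equation}\label{eq:comp}
\begin{split}
& G_{Z'} (B,C) \times G_Z (A,B) \to G_{Z \cap Z'} (A,C), \\
& [N] \, [M] = {\ts \sum_i} (-1)^i \, [\mr{Tor}_i^B (N,M)] .
\end{split}
\end{equation}

\begin{lem}\label{lem:basic}
\begin{description}
\item[a)] The composition \eqref{eq:comp} is well-defined, and it is associative whenever the two
middle algebras are regular. The class $[B]$ acts as the identity. Composition commutes with
localization and with enlarging the supports.
\item[b)] Let $\p$ be the generic point of a component of $Z$, and let $\mf m$ be the closed point
of $\mr{Spec}(R_\p)$. Then $G_Z (A,B) \to G_{\mf m} (A_\p ,B_\p )$ is surjective. Every element of
its kernel comes from $G_{Z'} (A,B)$ for some closed $Z' \subset Z \setminus \{\p\}$.
\end{description}
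\end{lem}
\emph{Proof.}
a) By functoriality $\mr{Tor}_i^B (N,M)$ is a $C$-$A$-bimodule. It is finitely generated over $R$,
commutes with localization and vanishes for large $i$. The long exact sequences show that
\eqref{eq:comp} is biadditive.

For associativity, let $L$ be a $D$-$C$-bimodule. Take finite projective resolutions $P_* \to L$
over $C$ and $Q_* \to M$ over $B$. The double complex $P_* \otimes_C N \otimes_B Q_*$ has two
spectral sequences with the same abutment, and with second terms
\[
\mr{Tor}^C_i \big( L, \mr{Tor}^B_j (N,M) \big) \quad \text{and} \quad
\mr{Tor}^B_j \big( \mr{Tor}^C_i (L,N), M \big) .
\]
From the second terms on they are natural in $L$ and $M$, so they consist of $D$-$A$-bimodules.
Hence the two alternating sums are equal. The other assertions are clear.\\
b) The category of finite length $B_\p$-$A_\p$-bimodules is the Serre quotient of the category of
bimodules supported in $Z$ by those that vanish at $\p$. Apply the localization sequence for
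Grothendieck groups \cite[Theorem II.6.4]{Wei}. $\qquad \Box$
\\[2mm]

For a prime $\p$ we put $A(\p) = A_\p / \mr{rad}(A_\p )$, a finite dimensional semisimple
$\kappa (\p)$-algebra. We can regard it as a bimodule in two ways, which gives classes
\[
\iota_A \in G (A(\p), A_\p ) , \qquad \pi_A \in G (A_\p , A(\p)) .
\]
A simple bimodule is annihilated by the radicals on both sides. Therefore the maps
\begin{equation}\label{eq:dev}
\begin{array}{lll}
G (T, B(\p)) \to G_{\mf m} (T, B_\p ) & : & \xi \mapsto \iota_B \, \xi , \\
G (A(\p), B(\p)) \to G_{\mf m} (A_\p , B_\p ) & : & \eta \mapsto \iota_B \, \eta \, \pi_A
\end{array}
\end{equation}
are bijective, for every finite type $R_\p$-algebra $T$.

Let $A$ and $B$ be regular and $\phi \in G(A,B)$. By \eqref{eq:dev} there is a unique element
$\phi (\p) \in G(A(\p),B(\p))$ such that
\begin{equation}\label{eq:fibre}
\iota_B \, \phi (\p) = \phi_\p \, \iota_A .
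\end{equation}
We call it the \emph{fibre} of $\phi$ at $\p$. It depends only on $\phi_\p$, and taking fibres
respects sums, compositions and identities. We also put
\begin{equation}\label{eq:e}
e_A (\p) = \pi_A \, \iota_A = {\ts \sum_i} (-1)^i \, [\mr{Tor}_i^{A_\p} (A(\p),A(\p))]
\; \in \; G (A(\p),A(\p)) .
\end{equation}
From \eqref{eq:fibre} we see that
\begin{equation}\label{eq:key}
\phi_\p = \iota_B \, \eta \, \pi_A \quad \Longrightarrow \quad \phi (\p) = \eta \, e_A (\p) .
\end{equation}

Next we interpret the fibres in terms of representations. Write $\kappa = \kappa (\p)$, choose an
algebraic closure $\bar \kappa$ and put $\Gamma = \mr{Aut}(\bar \kappa / \kappa)$. Let
$\mc R_A (\p)$ be the $\Q$-vector space with basis the irreducible modules of
$A \otimes_R \bar \kappa$, or equivalently of $A(\p) \otimes_\kappa \bar \kappa$. The group $\Gamma$
permutes this basis. We call $A(\p)$ and $B(\p)$ \emph{$\Lambda$-equivalent} if $G(A(\p),B(\p))$
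contains an invertible element. For instance, this holds if they are Morita equivalent over
$\kappa$.

\begin{lem}\label{lem:field}
\begin{description}
\item[a)] For $\Lambda = \Q$, tensoring with bimodules gives a bijection
\[
G (A(\p),B(\p)) \to \mr{Hom}_\Gamma \big( \mc R_A (\p), \mc R_B (\p) \big) ,
\]
compatible with composition. The fibre of $[M] \in G(A,B)$ corresponds to the map
$[V] \mapsto \sum_i (-1)^i [\mr{Tor}_i^A (M,V)]$.
\item[b)] $A(\p)$ and $B(\p)$ are $\Q$-equivalent if and only if $A$ and $B$ match at $\p$.
\item[c)] If they are $\Z_{(\ell)}$-equivalent, then the $\ell$-parts of the numbers
$\dim_\kappa \mr{End}(V)$, with $V$ irreducible, form the same multiset for $A(\p)$ and for $B(\p)$.
\end{description}
\end{lem}
\emph{Proof.}
a) Let $C$ be any finite dimensional $\kappa$-algebra. Its irreducible modules correspond to the
$\Gamma$-orbits of irreducible $C \otimes \bar \kappa$-modules, and extension of scalars sends each
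of them to a positive multiple of the orbit sum. Take $C = B(\p) \otimes_\kappa A(\p)^{op}$. Then
$G(A(\p),B(\p))$ is identified with the $\Gamma$-invariants in the span of the classes
$[U \otimes V^*]$, where $U$ and $V$ are irreducible over $\bar \kappa$.

The algebra $A(\p) \otimes \bar \kappa$ is a product of matrix algebras over commutative local
rings. So the projective cover $P_V$ of $V$ has class $m_V [V]$ with $m_V > 0$. Tensoring with $P_V$
is exact. It sends $U \otimes V^*$ to $U$, and $U \otimes V'^*$ to zero if $V' \not\cong V$. Thus
our map is obtained by taking $\Gamma$-invariants in the equivariant bijection which sends
$[U \otimes V^*]$ to $m_V^{-1}$ times the matrix unit $[V] \mapsto [U]$. The last assertion holds
because $A(\p)$ is semisimple, so that
$\mr{Tor}_i^A (M,V) = \mr{Tor}_i^A (M,A(\p)) \otimes_{A(\p)} V$.\\
b) For $F \supset \kappa$, the number $n_A (F)$ is the dimension of the invariants of
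$\mr{Aut}(\bar F / F)$ in $\mc R_A (\p)$. A rational representation of a finite group is determined
by the dimensions of the invariants of its subgroups \cite[Section 13.1]{Ser}. So $A$ and $B$ match
at $\p$ if and only if $\mc R_A (\p) \cong \mc R_B (\p)$. Now use part a).\\
c) In the bases of irreducible modules, the pairing
\[
G (A(\p),\kappa ) \times G (\kappa ,A(\p)) \to G(\kappa ,\kappa ) = \Z_{(\ell)}
\]
is diagonal with entries $\dim_\kappa \mr{End}(V)$. An equivalence identifies it with the pairing
for $B(\p)$, so the two have the same elementary divisors. $\qquad \Box$

\section{Elliptic primes}

\begin{defn}\label{def:ell}
Let $A$ be regular. We call the class $e_A (\p)$ from \eqref{eq:e} the Euler--Poincar\'e form of $A$
at $\p$. The prime $\p$ is elliptic if $e_A (\p) \neq 0$, and $\Ell (A)$ is the set of such primes.
\end{defn}

This does not depend on $\Lambda$, because the Grothendieck group of a finite dimensional algebra is
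free. If $\kappa (\p)$ is algebraically closed, then $e_A (\p)$ is just the matrix of the numbers
$\sum_i (-1)^i \dim \mr{Ext}^i_{A_\p} (V,U)$, where $U$ and $V$ are irreducible $A(\p)$-modules.

\begin{thm}\label{thm:finite}
The set $\Ell (A)$ is finite, for every regular finite type $R$-algebra $A$.
\end{thm}
\emph{Proof.}
Suppose not, and take a minimal closed set that contains infinitely many elliptic primes. It is
irreducible, say $V(\q)$. We will find $f \in R \setminus \q$ such that no prime
$\p \supsetneq \q$ with $f \notin \p$ is elliptic. Then $V(\q + Rf)$ contradicts the minimality.

Let $A'$ be the image of $A$ in $A(\q)$, and let $C$ be its centre. The semisimple algebra
$A(\q) = A' \otimes_R \kappa (\q)$ is an Azumaya algebra over its centre
$C \otimes_R \kappa (\q)$. All modules in sight are finitely generated over $R$. Hence, after
inverting one element $f \notin \q$, we may assume that:
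\begin{itemize}
\item the kernel of $A / \q A \to A'$ is nilpotent,
\item $A'$ is an Azumaya algebra over $C$,
\item $C$ is free over $R / \q$.
\end{itemize}
Let $\p \supsetneq \q$ and localize at $\p$. Choose a prime $\q'$ with $\q \subset \q' \subsetneq \p$
and $\dim (R_\p / \q' R_\p ) = 1$, and pick $x \in \p \setminus \q'$. The algebra
$D = (A' / \q' A')_\p$ is flat over the domain $R_\p / \q' R_\p$. So we have an exact sequence of
$A_\p$-bimodules
\[
0 \to D \xrightarrow{\; x \;} D \to D / x D \to 0 ,
\]
and $[D / x D] = 0$ in $G (A_\p ,A_\p )$.

On the other hand, $D / xD$ is an Azumaya algebra over the Artinian ring
$C' = C_\p / (\q' ,x) C_\p$. The kernel of $A_\p \to D / xD$ lies in the radical. Therefore the
simple factors $A_j$ of $A(\p)$ are the reductions of $D / xD$ modulo the maximal ideals of $C'$.
Since $D / xD$ is flat over $C'$, a composition series of $C'$ shows that
\[
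[D / x D] = \iota_A \, \eta \, \pi_A \quad \text{with} \quad \eta = {\ts \sum_j} m_j [A_j] ,
\quad m_j \geq 1 .
\]
Now \eqref{eq:key} gives $\eta \, e_A (\p) = 0$. The $[A_j]$ are orthogonal idempotents with sum 1,
so $\eta$ is invertible for $\Lambda = \Q$. Thus $e_A (\p) = 0 . \qquad \Box$
\\[2mm]

In a family we can say where the elliptic primes are.

\begin{prop}\label{prop:generic}
Let $A$ be a regular family over $S$. Then every $\p \in \Ell (A)$ lies over the zero ideal of $S$.
\end{prop}
\emph{Proof.}
Suppose that $\p$ lies over $\mf s \neq 0$. The algebra $A_0 = A_\p / \mf s A_\p$ is a localization
of a fibre, so it is regular. As a bimodule it defines classes $j_* \in G (A_0 ,A_\p )$ and
$j^* \in G (A_\p ,A_0 )$, with
\[
\iota_A = j_* \, \iota_{A_0} \quad \text{and} \quad \pi_A = \pi_{A_0} \, j^* .
\]
Let $t_1 ,\ldots ,t_c$ be a regular system of parameters of $S_{\mf s}$, so $c \geq 1$. By flatness
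their Koszul complex on $A_\p$ is a resolution of $A_0$ by bimodules that are free on either side.
Hence $\mr{Tor}_i^{A_\p} (A_0 ,A_0 )$ is a sum of $\binom{c}{i}$ copies of the bimodule $A_0$. This
means that $j^* j_* = 0$, and so $e_A (\p) = \pi_{A_0} \, j^* j_* \, \iota_{A_0} = 0 . \qquad \Box$
\\[2mm]
\textbf{Examples.}\\
For a commutative regular ring $A = R$, the Koszul complex shows that the elliptic primes are the
minimal primes. Next take $R = S = \C [t]$ and the hereditary order
\[
A = \begin{pmatrix} S & S \\ tS & S \end{pmatrix} .
\]
It has two irreducible modules at $t = 0$, with Euler--Poincar\'e matrix
$\left( \begin{smallmatrix} 1 & -1 \\ -1 & 1 \end{smallmatrix} \right)$, and it matches with $B = S$
at all other primes. Both algebras are regular and flat over $S$. So the regularity of the fibres
cannot be omitted from Theorem \ref{thm:B}.

\section{The deformation theorem}

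Throughout this section $A$ and $B$ are regular. Let $\mc F_Z$ denote the image of $G_Z$ in $G$. By
Lemma \ref{lem:basic}.a these subgroups form a two-sided ideal for the composition. Their elements
have zero fibres outside $Z$. We begin with an analogue of Nakayama's lemma.

\begin{lem}\label{lem:Nak}
Let $\phi \in G(A,B)$ and let $Z \subset \mr{Spec}(R)$ be closed.
\begin{description}
\item[a)] If $\phi (\p)$ has a right inverse for all $\p \notin Z$, then there exists
$\theta \in G(B,A)$ with $1 - \phi \theta \in \mc F_Z$.
\item[b)] If $\phi (\p)$ is invertible for all $\p \notin Z$, then also
$1 - \theta \phi \in \mc F_Z$.
\end{description}
\end{lem}
\emph{Proof.}
a) Consider the closed sets $Y \supset Z$ for which some $\theta$ satisfies
$1 - \phi \theta \in \mc F_Y$. One of them is $\mr{Spec}(R)$. Take a minimal one, and lift
$1 - \phi \theta$ to $\rho \in G_Y (B,B)$.

Suppose that $Y \neq Z$. Then some component of $Y$ has its generic point $\p$ outside $Z$. Let
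$\sigma$ be a right inverse of $\phi (\p)$. By \eqref{eq:dev} and \eqref{eq:fibre} there is
$\xi \in G (B_\p ,B(\p))$ such that
\[
\rho_\p = \iota_B \, \xi = \iota_B \, \phi (\p) \, \sigma \xi = \phi_\p \, \iota_A \, \sigma \xi
\qquad \text{in } G_{\mf m} (B_\p ,B_\p ) .
\]
By Lemma \ref{lem:basic}.b we can lift $\iota_A \sigma \xi \in G_{\mf m} (B_\p ,A_\p )$ to
$\theta' \in G_Y (B,A)$. By the same lemma $\rho - \phi \theta'$ comes from a closed set
$Y' \subset Y \setminus \{\p\}$. Then $1 - \phi (\theta + \theta') \in \mc F_{Y' \cup Z}$, which
contradicts the choice of $Y$.\\
b) Outside $Z$ we have $\theta (\p) = \phi (\p)^{-1}$. By part a) $\theta$ has a right inverse
modulo $\mc F_Z$. Modulo $\mc F_Z$ it must agree with the left inverse $\phi . \qquad \Box$
\\[2mm]

We will mostly apply this over $R_\p$, with $Z = \{\mf m\}$. Together with \eqref{eq:dev} and
\eqref{eq:key} it then says the following. If $\phi (\q)$ has a right inverse for all
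$\q \subsetneq \p$, there are $\theta$ and $\eta$ with
\begin{equation}\label{eq:right}
\phi (\p) \, \theta (\p) = 1 - \eta \, e_B (\p) .
\end{equation}
If $\phi (\q)$ is invertible for all $\q \subsetneq \p$, there is moreover an $\eta'$ with
\begin{equation}\label{eq:left}
\theta (\p) \, \phi (\p) = 1 - \eta' \, e_A (\p) .
\end{equation}

\begin{prop}\label{prop:spread}
Let $\phi \in G(A,B)$.
\begin{description}
\item[a)] If $\phi (\q)$ has a right inverse for all $\q \in \Ell (B)$, then $\phi$ and all its
fibres have right inverses.
\item[b)] Let $\p$ be a prime. If $\phi (\q)$ is invertible for all $\q \in \Ell (A) \cup \Ell (B)$
with $\q \subset \p$, then $\phi (\p)$ is invertible.
\end{description}
\end{prop}
\emph{Proof.}
a) We show by induction on the height of $\p$ that $\phi (\p)$ has a right inverse. For
$\p \in \Ell (B)$ this is given. Otherwise $e_B (\p) = 0$, and \eqref{eq:right} provides one. Now
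apply Lemma \ref{lem:Nak}.a with $Z = \emptyset$.\\
b) Use the same induction, with both \eqref{eq:right} and \eqref{eq:left}. $\qquad \Box$
\\[2mm]

So far a virtual bimodule was given in advance. The next proof constructs one from numerical
information at finitely many primes.

\begin{thm}\label{thm:match}
Suppose that $A(\p)$ and $B(\p)$ are $\Lambda$-equivalent for all $\p \in \Ell (A) \cup \Ell (B)$.
Then they are $\Lambda$-equivalent for all $\p$. In particular, if $A$ and $B$ match at all
$\p \in \Ell (A) \cup \Ell (B)$, then they match at every prime.
\end{thm}
\emph{Proof.}
By Theorem \ref{thm:finite} we can list $\Ell (A) \cup \Ell (B)$ as $\p_1 ,\ldots ,\p_n$, in such a
way that $\p_i \subset \p_j$ implies $i \leq j$. We will construct $\phi_i \in G(A,B)$ whose fibres
at $\p_1 ,\ldots ,\p_i$ are invertible, starting from $\phi_0 = 0$.

Suppose that $\phi = \phi_{i-1}$ has been found, and put $\p = \p_i$. By Proposition
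\ref{prop:spread}.b, $\phi (\q)$ is invertible for all $\q \subsetneq \p$, so \eqref{eq:left} holds.
Choose an invertible $\beta \in G (A(\p),B(\p))$. In the ring $E = G (A(\p),A(\p))$ consider the
elements
\[
x = \beta^{-1} \phi (\p) \quad \text{and} \quad e = e_A (\p) .
\]
Equation \eqref{eq:left} says that $E x + E e = E$. The ring $E$ is finitely generated as a module
over the local ring $\Lambda$, so it is semilocal. By Bass' lemma \cite[Lemma 6.4]{Bas}, in a
semilocal ring this equality implies that $x + y e$ is a unit for some $y \in E$.

By Lemma \ref{lem:basic}.b there is a class $\psi \in \mc F_{V(\p)} \subset G(A,B)$ with
$\psi_\p = \iota_B \, \beta y \, \pi_A$. Put $\phi_i = \phi + \psi$. According to \eqref{eq:key}
\[
\phi_i (\p) = \beta \, (x + y e) ,
\]
which is invertible. For $j < i$ the prime $\p_j$ lies outside $V(\p)$, so the fibre at $\p_j$ has
not changed. This completes the induction.

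By Proposition \ref{prop:spread}.b all fibres of $\phi_n$ are invertible. The statement about
matching is the case $\Lambda = \Q$, in view of Lemma \ref{lem:field}.b. $\qquad \Box$

\begin{thm}\label{thm:Tits}
Let $A$ and $B$ be regular families over $S$. Call a prime of $R$ generic if it lies over the zero
ideal of $S$.
\begin{description}
\item[a)] If $A$ and $B$ match at all generic primes, then they match at all primes.
\item[b)] Suppose that $A(\p)$ and $B(\p)$ are Morita equivalent over $\kappa (\p)$ for all generic
$\p$. Then, at any prime $\p$, the algebra $A(\p)$ is a product of matrix algebras over
$\kappa (\p)$ if and only if $B(\p)$ is.
\item[c)] Let $\Lambda = \Q$ and $\phi \in G(A,B)$. If $\phi (\p) : \mc R_A (\p) \to \mc R_B (\p)$
is surjective for all generic $\p$, then it is surjective for all $\p$, and $\phi$ has a right
inverse. If it is bijective for all generic $\p$, then it is bijective for all $\p$.
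\end{description}
\end{thm}
\emph{Proof.}
By Proposition \ref{prop:generic} all elliptic primes of $A$ and $B$ are generic.\\
a) follows from Theorem \ref{thm:match}.\\
b) By Theorem \ref{thm:match}, $A(\p)$ and $B(\p)$ are $\Z_{(\ell)}$-equivalent for all $\p$ and all
$\ell$. Lemma \ref{lem:field}.c shows that the numbers $\dim_{\kappa (\p)} \mr{End}(V)$ are all 1
for one algebra if and only if they are so for the other.\\
c) A surjection between rational representations of a finite group splits. So by Lemma
\ref{lem:field}.a a fibre is surjective if and only if it has a right inverse. Now use Proposition
\ref{prop:spread}. $\qquad \Box$

\section{Graded Hecke algebras}

In this section $\Lambda = \Q$. We use the following objects:
\begin{itemize}
\item a reduced crystallographic root system $\Phi$, with basis $\Pi$ and Weyl group $W$,
\item the ring $\Z' = \Z [1/|W|]$, the $\Z'$-span $\mf t^*$ of $\Phi$ and its dual $\mf t$,
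\item the polynomial ring $S = \Z' [k]$, with one variable $k_\alpha$ for each $W$-orbit of roots,
\item the fraction field $K$ of $S$, with a fixed embedding $K \to \C$.
\end{itemize}
A subscript ring indicates base change, and $\mc O$ denotes polynomial functions. The generic graded
Hecke algebra \cite{Lus} is $\mh H_S = S[W] \otimes_S \mc O (\mf t_S )$, with the relations
\[
x \, s_\alpha - s_\alpha \, s_\alpha (x) = k_\alpha \langle x ,\alpha^\vee \rangle
\qquad x \in \mf t^* , \alpha \in \Pi .
\]
It is of finite type over $R = \mc O (\mf t_S )^W$, and it has a filtration with associated graded
algebra $W \ltimes \mc O (\mf t_S )$. As $|W|$ is invertible, this crossed product and its fibres
over $S$ are regular. By \cite[Corollary 7.6.18]{McRo} $\mh H_S$ is a regular family over $S$.

The index of connection of a root system divides the order of its Weyl group. Hence every
$P \subset \Pi$ gives a decomposition $\mf t = \mf t_P \oplus \mf t^P$, where $\mf t_P$ is spanned by
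$P^\vee$ and $\mf t^P$ is annihilated by $P$. The subalgebra generated by $W_P$ and $\mf t^*$ is
$\mh H^P = \mh H_P \otimes \mc O (\mf t^P )$, where $\mh H_P$ is the graded Hecke algebra of the
root system with basis $P$.

Put $N_P = \{ w \in W : w(P) = P \}$, and let $\mc P$ be a set of representatives for the subsets of
$\Pi$ modulo $W$. An element of $W_P$ is called elliptic if it fixes no nonzero vector of $\mf t_P$.
According to \cite[Section 3.2]{GePf}, the elliptic conjugacy classes of the groups $W_P$ with
$P \in \mc P$ map bijectively to the conjugacy classes of $W$. In particular $N_P$ stabilizes each
elliptic class of $W_P$. For $w$ in such a class it follows that $\mf t^w = \mf t^P$, and that
$Z_W (w)$ and $N_P$ have the same image in $GL (\mf t^P )$.

We first collect some standard facts over $\C$. Let $\mc R (\mh H^P_\C )$ be the rational
Grothendieck group of finite dimensional modules. Let $\Rb (\mh H^P_\C )$ be its quotient by the
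modules induced from $\mh H^Q_\C$ with $Q \subsetneq P$. This quotient is graded by central
characters, and it is the direct sum of one copy of $\Rb (\mh H_{P,\C})$ for every
$\nu \in \mf t^P_\C$. Write $i_P$ for induction from $\mh H^P_\C$ to $\mh H_\C$, and
$\bar r_P : \mc R (\mh H_\C ) \to \Rb (\mh H^P_\C )$ for restriction. Invariance under association
and the Mackey formula give
\begin{equation}\label{eq:Mackey}
\begin{array}{ll}
i_{w(P)} \circ w = i_P & \text{if } w(P) \subset \Pi , \\
\bar r_P \circ i_Q = \sum_{w \in W : \, w(Q) = P} w \quad & \text{if } |Q| \leq |P| .
\end{array}
\end{equation}
These formulas and their use below go back to \cite{BDK}. For graded Hecke algebras we refer to
\cite{CiHe}. Part c) of the next lemma is a form of the reduction theorems in \cite{Lus,BaMo}.

\begin{lem}\label{lem:C}
\begin{description}
\item[a)] For every $P \in \mc P$ choose elements of $\mc R (\mh H^P_\C )$ that map to a basis of the
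$N_P$-coinvariants of $\Rb (\mh H^P_\C )$. Their images under the $i_P$ form a basis of
$\mc R (\mh H_\C )$.
\item[b)] An element of $\Rb (\mh H_\C )$ is determined by its character on the elliptic elements
of $W$.
\item[c)] Let $V$ be an irreducible module with nonzero class in $\Rb (\mh H_\C )$. Then the weights
of $V$ lie in $\mf t_S$ and are linear in the $k_\alpha$.
\end{description}
\end{lem}
\emph{Proof.}
a) They span, by the first line of \eqref{eq:Mackey} and induction on $|P|$. Given a linear relation,
take a $P$ of maximal cardinality that occurs in it and apply $\bar r_P$. The second line of
\eqref{eq:Mackey} shows that the coefficients belonging to $P$ vanish.\\
b) Suppose that the character of $v \in \mc R (\mh H_\C )$ vanishes on the elliptic elements. This
condition is not affected by adding properly induced modules. Using \eqref{eq:Mackey} for decreasing
$|P|$, we can therefore arrange that $\bar r_P (v)$ is zero in the $N_P$-coinvariants for all
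$P \in \mc P \setminus \{\Pi\}$.

The cocentre of $W \ltimes \mc O (\mf t_\C )$ is $\bigoplus_w \mc O (\mf t_\C^w )^{Z_W (w)}$, see
\cite[Theorem 1.2]{Sol}. By induction on the degree, the cocentre of $\mh H_\C$ is spanned by the
elements $w f$ with $P \in \mc P$, $w$ elliptic in $W_P$ and $f \in \mc O (\mf t^P_\C )^{N_P}$. The
trace of $w f$ is an $N_P$-invariant linear form on $\Rb (\mh H^P_\C )$. Hence the entire character
of $v$ vanishes, and $v = 0$.\\
c) Let $c$ be a weight and put $\Phi_c = \{ \alpha \in \Phi : \alpha (c) \in \{0 ,\pm k_\alpha \} \}$.
Suppose that $\Phi_c$ annihilates a real vector $\mu \neq 0$. The stabilizer of $c$ is generated by
reflections, so it fixes $\mu$. Grouping the generalized weight spaces for the $w(c)$ according to
$w(\mu )$, we get $V = \bigoplus_{\mu' \in W \mu} V^{\mu'}$. If $\alpha \in \Pi$ and
$\alpha (\mu') \neq 0$, the intertwining element $s_\alpha \alpha - k_\alpha$, whose square is
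$k_\alpha^2 - \alpha^2$, maps $V^{\mu'}$ bijectively to $V^{s_\alpha (\mu')}$. So all summands have
the same dimension. For dominant $\mu'$, with stabilizer $W_Q$, the summand $V^{\mu'}$ is an
$\mh H^Q_\C$-module. The surjection $i_Q (V^{\mu'}) \to V$ is then bijective, contrary to our
assumption.

Thus $\Phi_c$ generates a root subsystem of full rank. The index of its root lattice in $\Z \Phi$
divides its index of connection, so it is a unit in $\Z'$. Hence $\Phi_c$ spans $\mf t^*$ over
$\Z'$, and the claim follows. $\qquad \Box$

\begin{thm}\label{thm:Hecke}
Let $w$ run through representatives of the conjugacy classes of $W$. There exist
$c_w \in \mf t_S$, linear in the $k_\alpha$, such that the following holds for every homomorphism
from $S$ to an algebraically closed field $F$. The map
\[
{\ts \bigsqcup_w} \; \mf t_F^w / Z_W (w) \to \mf t_F / W : \quad \nu \mapsto W (c_w + \nu )
\]
is well-defined, and its fibre over any $\chi$ has as many points as there are irreducible
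$\mh H_F$-modules with central character $\chi$.
\end{thm}
\emph{Proof.}
Let $P \in \mc P$ and apply Lemma \ref{lem:C} to $\mh H_P$. By part b), both $N_P$ and
$\mr{Aut}(\C / K)$ act trivially on $\Rb (\mh H_{P,\C})$. By part c), an irreducible module with
nonzero class has its central character defined over $K$. It therefore occurs in the
complexification of an irreducible $\mh H_{P,K}$-module. The constituents of that complexification
are Galois conjugate, so they all have the same class.

Hence we can choose a set $\Delta_P$ of irreducible $\mh H_{P,K}$-modules whose classes form a basis
of $\Rb (\mh H_{P,\C})$. Each $\delta \in \Delta_P$ has a central character $W_P c_\delta$ which is
stable under $N_P$, with $c_\delta \in \mf t_{P,S}$ linear in the $k_\alpha$. Again by part b),
\begin{equation}\label{eq:bound}
|\Delta_P| \leq \text{the number of elliptic conjugacy classes of } W_P .
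\end{equation}
Consider the commutative algebra
\[
C = {\ts \prod_{P \in \mc P} \prod_{\delta \in \Delta_P}} \mc O (\mf t_S^P ) ,
\]
where $f \in R$ acts on the factor $(P,\delta )$ as the function $\nu \mapsto f (c_\delta + \nu )$.
This is a finite type $R$-algebra and a regular family over $S$. The group $N_P$ acts on the factor
$(P,\delta )$ by $R$-algebra automorphisms. Averaging the corresponding bimodules over $N_P$, in each
factor, gives an idempotent $\epsilon \in G(C,C)$.

Let $\delta_S \subset \delta$ be the $\mh H_{P,S}$-submodule generated by a nonzero vector. It is
finitely generated over $S$. Let $\phi \in G (C,\mh H_S )$ be the class of the bimodule
\[
M = {\ts \bigoplus_{P,\delta}} \; \mh H_S \otimes_{\mh H_S^P}
\big( \delta_S \otimes_S \mc O (\mf t_S^P ) \big) .
\]
We claim that, for every prime $\p$ of $R$,
\begin{equation}\label{eq:claim}
\phi (\p) \text{ maps } \epsilon (\p) \mc R_C (\p) \text{ bijectively onto } \mc R_{\mh H_S} (\p) .
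\end{equation}
First let $\p$ be generic. The algebraic closure of $\kappa (\p)$ can be embedded in $\C$ over $K$,
which gives a point $\chi \in \mf t_\C / W$. A basis of $\mc R_C (\p)$ is formed by the triples
$(P,\delta ,\nu )$ with $c_\delta + \nu \in \chi$. Since $M_K$ is projective over $C_K$, the map
$\phi (\p)$ sends such a triple to $i_P (\delta_\C \otimes \C_\nu )$. So \eqref{eq:claim} is the
part of Lemma \ref{lem:C}.a with central character $\chi$.

By Theorem \ref{thm:Tits}.c there is a $\theta$ with $\phi \epsilon \theta = 1$. The element
\[
u = \epsilon \theta \phi \epsilon + 1 - \epsilon \; \in \; G(C,C)
\]
has fibre 1 at all generic primes. By the same theorem $u(\p)$ is bijective for all $\p$. Thus
$\phi (\p)$ is both injective and surjective on $\epsilon (\p) \mc R_C (\p)$, which proves
\eqref{eq:claim}. Comparing dimensions, we find that the number of irreducible $\mh H_F$-modules
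with central character $\chi$ is the number of triples $(P,\delta ,N_P \nu )$ with
$\nu \in \mf t_F^P$ and $c_\delta + \nu \in \chi$.

It remains to show that \eqref{eq:bound} is an equality, for then we can label the pairs
$(P,\delta )$ by conjugacy classes of $W$. As $\phi$ has a right inverse, composition with $\phi$
maps $G(R,C)$ onto $G(R,\mh H_S )$. These are the rational Grothendieck groups of finitely generated
modules over $C$ and $\mh H_S$. The first has dimension $\sum_P |\Delta_P|$. By Quillen's theorem on
filtered rings \cite[\S 6, Theorem 7]{Qui}, which applies because $W \ltimes \mc O (\mf t_S )$ is
regular and free over $S[W]$, the second is isomorphic to that of $S[W]$. This surjects onto the
Grothendieck group of $K[W]$, so its dimension is at least the number of conjugacy classes of $W$.
That number is the sum over $\mc P$ of the right-hand sides of \eqref{eq:bound}. $\qquad \Box$

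\section{Periodic cyclic homology}

To a finite type algebra $A$ over a complex affine variety $X$, \cite[Definition 4.4]{Sol} attaches
a sheaf $S_A$ on $X^{an}$. Its stalks are spanned by the irreducible modules, and it depends only on
the topological space $\mr{Prim}(A)$ with its map to $X$. It is asserted in \cite[Theorem 4.5]{Sol}
that
\begin{equation}\label{eq:HP}
HP_j (A) \cong {\ts \bigoplus_{m \in \Z}} \check H^{j + 2m} (X^{an} ; S_A ) .
\end{equation}
We will disprove this with an algebra that has extra irreducible modules at primes which are not
elliptic.

Let $p \in \C [z]$ be a polynomial of degree $n \geq 2$ with distinct roots. Let $A$ be the
$\C [z]$-algebra with generators $a,b,s$ and relations
\[
s^2 = 1 , \qquad s a = - a s , \qquad s b = - b s , \qquad a b - b a = 2 p(z) s .
\]
This is a family of rational Cherednik algebras \cite{EtGi}. It is an iterated Ore extension of
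$\C [z][\Z / 2 \Z]$, so it is a regular family over $\C [z]$, with basis $a^i b^j ,\, a^i b^j s$. The
elements $x = a^2 ,\, y = b^2$ and $v = (ab + ba)/2$ are central, and $ab = v + ps ,\, ba = v - ps$.
Thus $A$ is of finite type over $R = \mc O (X)$, where
\[
X = \{ (x,y,v,z) \in \C^4 : x y = v^2 - p(z)^2 \} .
\]
Let $J = (x,y,v,p) \subset R$ be the ideal of the $n$ singular points of $X$, and put
\[
B = \begin{pmatrix} R & J \\ J & R \end{pmatrix} .
\]

\begin{prop}\label{prop:counter}
\begin{description}
\item[a)] $\mr{Prim}(A)$ and $\mr{Prim}(B)$ are homeomorphic over $X$, so $S_A \cong S_B$.
\item[b)] $\dim HP_0 (A) = 2$ and $\dim HP_0 (B) \geq n + 1$.
\end{description}
In particular \eqref{eq:HP} does not hold for all finite type algebras.
\end{prop}
\emph{Proof.}
a) Put $e_\pm = (1 \pm s)/2$. The map $R \to e_\pm A e_\pm$ is surjective. It is injective as well,
because $R$ is a domain of dimension 3 and the images of $x,y,z$ are algebraically independent. The
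ideal $e_\pm A e_\mp A e_\pm$ is generated by $x, y, v + p$ and $v - p$, so it equals $J$.

The primitive ideals that do not contain $e_\pm$ form an open subset of $\mr{Prim}(A)$, homeomorphic
to $\mr{Prim}(e_\pm A e_\pm ) = X$. Hence $\mr{Prim}(A)$ consists of two copies of $X$, glued along
the complement of the singular points. The same holds for $B$, with the diagonal matrix units in the
place of $e_\pm$ and with $J^2$ in the place of $J$.\\
b) Filter $A$ by $\deg s = 0 ,\, \deg z = 1$ and $\deg a = \deg b = n$. Then
$\mr{gr} A = \Z / 2\Z \ltimes \C [a,b,z]$, and both fixed point sets are vector spaces. By the
formulas of Brylinski and Nistor, recalled in \cite[Theorem 1.2]{Sol}, for $m > 3$ we have
\[
HH_m (\mr{gr} A) = 0 , \qquad HC_m (\mr{gr} A) =
\left\{ \begin{array}{ll} \C^2 & m \text{ even} \\ 0 & m \text{ odd.} \end{array} \right.
\]
The spectral sequences of the filtration, as in \cite[Section 3]{Sol}, give $HH_m (A) = 0$ for
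$m > 3$ and $HC_6 (A) \cong \C^2$. By Connes' exact sequence $HP_0 (A) \cong HC_6 (A)$.

For $B$ we apply excision \cite{CuQu} to the inclusion of extensions
\[
\begin{array}{ccccccccc}
0 & \to & M_2 (J) & \to & B & \to & \C^{2n} & \to & 0 \\
& & \| & & \cap & & \cap & & \\
0 & \to & M_2 (J) & \to & M_2 (R) & \to & M_2 (\C)^n & \to & 0 .
\end{array}
\]
The boundary map $HP_0 (\C^{2n}) \to HP_1 (M_2 (J))$ factors through $HP_0 (M_2 (\C)^n) = \C^n$,
where it annihilates the nonzero class of the unit. So its kernel, which is the image of $HP_0 (B)$,
has dimension at least $n + 1 . \qquad \Box$
\\[2mm]

As in the example after \cite[Definition 4.4]{Sol}, the sheaf $S_A \cong S_B$ is the sum of a
constant sheaf and $n$ skyscraper sheaves. So \eqref{eq:HP} fails for the regular algebra $A$. The
sheaf treats each of the $n$ singular points as an independent source of homology, although by
Proposition \ref{prop:generic} none of them is elliptic. This example does not contradict the results
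of \cite{Sol} on graded Hecke algebras, and no argument in the present paper relies on
\eqref{eq:HP}.

\end{document}
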